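\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Non-liftable cyclic actions]
{Non-liftable cyclic actions on formal polydiscs and the Oort conjecture
in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$G$ be a finite group acting by $k$-automorphisms on $k[[x_1,\dots,x_n]]$.
Let $R$ be a complete noetherian local ring with residue field $k$. The
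action \emph{lifts to $R$} if it is the reduction of an action of $G$ by
$R$-automorphisms on $R[[x_1,\dots,x_n]]$; the lifted action is not required
to fix the origin. It \emph{lifts to characteristic zero} if one can take for
$R$ a discrete valuation ring of characteristic zero. These actions occur at
the fixed points of finite groups acting on smooth varieties, and an
equivariant lifting of the variety induces a lifting at each such point.
When the order of $G$ is prime to $p$, the action is linear in suitable
coordinates and lifts to the Witt ring $W(k)$.

For $n=1$, the conjecture arising from Oort's question in \cite{Oo} asserts
that every action of a cyclic group lifts to characteristic zero. It was
proved by Sekiguchi, Oort and Suwa \cite{SOS} when $p^2$ does not divide the
order of $G$, by Green and Matignon \cite{GM1} when $p^3$ does not, and in
general by Obus and Wewers \cite{OW} and Pop \cite{Po}. A recent preprint of
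Hayashi \cite{Ha} treats the dihedral groups of order $2p^a$ for odd $p$.
For $n\ge2$, Artin \cite{Ar} classified the involutions of $k[[u,v]]$ with an
isolated fixed point in characteristic $2$. Peskin \cite{Pe} and Lorenzini
and Schr\"oer \cite{LS1,LS2} constructed and studied further wild cyclic
actions. Global obstructions to lifting varieties or their automorphisms are
well known, see for instance \cite{AZ,EO}, but they do not decide the local
question. To our knowledge it has remained open whether the local Oort
conjecture extends to any dimension $n\ge2$.

In this article we show that it extends to none of them. It fails for
surfaces in every characteristic, and it fails already modulo $p^2$. In
higher dimension it fails even for the group $\Z/p\Z$. We also show that it
becomes true, in every dimension, once one adjoins a single variable on which
the group acts trivially.

The first part describes an obstruction for automorphisms of order $p$ of
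$k[[u,v]]$ that commute with a suitable group of roots of unity. The second
part constructs an automorphism to which it applies. The third part deals
with groups of prime order, by a different method. Together they prove the
{\bf Non-lifting theorem:}

\medskip
{\it
\noindent $N[1]$ For every $p$ and every $n\ge2$, there is an action of a
finite cyclic group on $k[[x_1,\dots,x_n]]$ which lifts to no ring $R$ in
which $p\ne0$. If $n=2$ and $p$ is odd, this action can be chosen free
outside the origin.

\noindent $N[2]$ Put $n=p+1$ if $p$ is odd, and $n=4$ if $p=2$. There is an
action of $\Z/p\Z$ on $k[[x_1,\dots,x_n]]$ which does not lift to
characteristic zero.}
\medskip

The last part contains two positive results. The first is the lifting theorem
with one extra variable. The second says that in characteristic $2$ an
involution with an isolated fixed point lifts to $W(k)$ in every dimension,
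together with any commuting cyclic group of odd order. The groups in $N[1]$
are not $p$-groups, and the fixed points in $N[2]$ are not isolated. We do not
know whether every automorphism of order $p$ of $k[[u,v]]$ lifts.

We write $\Phi_p(T)=1+T+\dots+T^{p-1}$. The maximal ideal of a power series
ring over $k$ is denoted by $\m$, and reduction from $R$ to $k$ by a bar. The
\emph{fixed ideal} of an automorphism $\sigma$ is the ideal generated by all
$\sigma f-f$. An action is \emph{free outside the origin} if the fixed ideal
of every element $\ne1$ is $\m$-primary. For $m=(m_1,m_2)\in\Z^2$ we put
$\chi^m=u^{m_1}v^{m_2}$.

\section{Resonances of an equivariant automorphism}

\subsection{The lattice $\Lambda$ and the valuations $\nu_j$}
The indices $i,j$ run from $-2$ to $2$. Put
$$r_{\pm2}=1,\qquad r_{\pm1}=p-1,\qquad
r_0=\begin{cases}0&\text{if $p$ is odd,}\\1&\text{if $p=2$,}\end{cases}$$
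and define integers $a_j$ and $b_j=a_{-j}$ by
\begin{equation}\label{ab}
a_j=1+\sum_{i>j}(i-j)r_ia_i,\qquad b_j=1+\sum_{i<j}(j-i)r_ib_i .
\end{equation}
Put $\ell=\sum r_ja_j=\sum r_jb_j$ and $\kappa=a_{-2}=b_2$. The values are
$$
\begin{array}{c|ccccc|c}
 &a_2&a_1&a_0&a_{-1}&a_{-2}&\ell\\ \hline
p\text{ odd}&1&2&2p+1&4p&4p^2+2p-1&8p^2-2\\
p=2&1&2&5&13&34&55
\end{array}
$$
so $\ell$ is prime to $p$. From \eqref{ab} we get, for $j\le1$,
\begin{equation}\label{diff}
a_j-a_{j+1}=\sum_{i>j}r_ia_i,\qquad b_{j+1}-b_j=\sum_{i\le j}r_ib_i .
\end{equation}
The vectors $e_j=(a_j,-b_j)$ therefore satisfy the Hirzebruch--Jung recurrence
\begin{equation}\label{HJ}
e_{j-1}+e_{j+1}=(2+r_j)e_j\qquad(|j|\le1).
\end{equation}
It follows that $a_jb_{j+1}-a_{j+1}b_j$ does not depend on $j$. For $j=1$ it
equals $2\kappa-b_1=\ell$.

Let $\mu$ be the group of $\ell$-th roots of unity of $k$. We let
$\xi\in\mu$ act on $k[[u,v]]$ by $u\mapsto\xi^\kappa u$, $v\mapsto\xi v$. The
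\emph{weight} of an eigenvector of $\mu$ is its character. The monomial
$\chi^m$ is invariant exactly when $m$ lies in the lattice
$$\Lambda=\{m\in\Z^2:\ \kappa m_1+m_2\equiv0 \bmod \ell\},$$
which has index $\ell$. This lattice contains $e_1$ and $e_2$, hence every
$e_j$. By the determinant just computed, two consecutive vectors
$e_j,e_{j+1}$ form a basis of $\Lambda$. Since $e_{-2}=(\kappa,-1)\in\Lambda$,
we have $\kappa^2\equiv1\bmod\ell$. So $\mu$ acts freely outside the origin.

For $j=\pm1$, put
$$\nu_j(m)=\frac{b_jm_1+a_jm_2}{\ell}.$$
Then $\nu_j(e_j)=0$ and $\nu_j(e_{j+1})=-1$. Thus $\nu_j(\Lambda)=\Z$ and
$\Lambda\cap\ker\nu_j=\Z e_j$. We call $\nu_j(m)$ the \emph{degree} of
$\chi^m$, and we use the same letter for the resulting monomial valuation of
the fraction field of $k[[u,v]]$. The part of lowest degree of a series $f$
is written $\ini_j(f)$. The table shows that $a_j,b_j\ge2$ and $a_jb_j<\ell$.

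\begin{lem}\label{gap}
Let $j=\pm1$, and let $M$ be either $u^s$ with $0<s<a_j$, or $v^s$ with
$0<s<b_j$. If $M'\ne M$ is a monomial of $k[[u,v]]$ with the same weight as
$M$, then $\nu_j(M')-\nu_j(M)$ is a positive integer.
\end{lem}

\begin{proof}
The difference lies in $\nu_j(\Lambda)=\Z$. It is greater than $-1$, because
$\nu_j(M)<a_jb_j/\ell<1$. Suppose that it is zero, and take $M=u^s$. The
exponent of $M'$ is then $(s+qa_j,-qb_j)$ for some integer $q$. Both entries
are non-negative, so $q=0$, a contradiction. The case $M=v^s$ is the same.
\end{proof}

\subsection{The obstruction}
Let $\mathcal U$ be the group of $\mu$-invariant elements of $1+\m$. Let
$\sigma$ be an automorphism of order $p$ of $k[[u,v]]$ of the form
$$\sigma u=\alpha u,\qquad\sigma v=\beta v,\qquad
\alpha=\sum\alpha_m\chi^m\in\mathcal U,\quad
\beta=\sum\beta_m\chi^m\in\mathcal U .$$
It commutes with $\mu$, and $G=\langle\sigma\rangle\times\mu$ is cyclic of
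order $p\ell$.

\begin{defn}
An exponent $m\in\Lambda$ is {\bf active} for $\sigma$ if
$(\alpha_m,\beta_m)\ne(0,0)$ and $\nu_j(m)=1$ for $j=1$ or for $j=-1$.
\end{defn}

\begin{prop}\label{obstruction}
Suppose that each of the $p+1$ lines of $\F_p^2$ is spanned by the class of
an active exponent. If the action of $G$ lifts to $R$, then $p=0$ in $R$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the lift of $\sigma$. Since $\ell$ is invertible in $R$, we
can lift $u$ and $v$ to eigenvectors of $\mu$. These form a system of
coordinates, which we again call $u,v$. As $\Sigma$ commutes with $\mu$, the
series $\Sigma u$ contains only monomials of the weight of $u$, and similarly
for $v$. Let $z_1$ be the coefficient of $u$ in $\Sigma u$, and $z_2$ that of
$v$ in $\Sigma v$. Both are units. Put $z^m=z_1^{m_1}z_2^{m_2}$.

Fix $j=\pm1$. Lemma \ref{gap} with $s=1$ gives
$$\Sigma u\equiv z_1u\Bigl(1+\sum_{\nu_j(m)=1}\tilde\alpha_m\chi^m\Bigr)$$
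modulo terms of degree $\ge\nu_j(u)+2$. Here $m$ runs over exponents in
$\Lambda$ for which $u\chi^m\in R[[u,v]]$, and $\tilde\alpha_m\in R$ reduces
to $\alpha_m$. There is a similar formula for $\Sigma v$, with coefficients
$\tilde\beta_m$. In particular $\Sigma\chi^{m}\equiv z^{m}\chi^{m}$ modulo
terms of degree $\ge\nu_j(m)+1$, for every monomial $\chi^m$ of $R[[u,v]]$.
By induction on $s$ we obtain
$$\Sigma^su\equiv z_1^su\Bigl(1+\sum_{\nu_j(m)=1}
(1+z^m+\dots+z^{(s-1)m})\,\tilde\alpha_m\chi^m\Bigr),$$
and similarly for $v$. The relation $\Sigma^p=\id$ now gives $z_1^p=z_2^p=1$
and
$$\Phi_p(z^m)\,\tilde\alpha_m=\Phi_p(z^m)\,\tilde\beta_m=0 .$$
If $m$ is active, one of $\tilde\alpha_m,\tilde\beta_m$ is a unit, so
$\Phi_p(z^m)=0$.

The map $m\mapsto z^m$ thus defines a homomorphism from the group ring
$\Z[\F_p^2]$ to $R$. For a subgroup $H$ of $\F_p^2$, let $N_H$ be the sum of
its elements in the group ring. By hypothesis the homomorphism kills $N_L$
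for every line $L$. It also kills $N_{\F_p^2}$, which is a multiple of $N_L$.
The classical identity
$$\sum_LN_L=p+N_{\F_p^2}$$
then shows that it kills $p$.
\end{proof}

\section{Cyclic actions on the formal plane}

\subsection{Non-lifting theorem for the formal plane}

\begin{thm}\label{plane}
There is an automorphism $\sigma$ of order $p$ of $k[[u,v]]$, commuting with
$\mu$, such that the action of the cyclic group
$G=\langle\sigma\rangle\times\mu$ lifts to no ring $R$ in which $p\ne0$. If
$p$ is odd, $G$ has order $p(8p^2-2)$ and acts freely outside the origin. If
$p=2$, it has order $110$.
\end{thm}

\begin{rem}
The formulas below have a geometric origin, which the proofs do not use.
Consider a projective line over $k[[t]]$ with coordinate $X_0$, and the
automorphism which fixes $X_0$ and sends $t$ to $t/(1+t)$. Take the model
whose special fibre is a chain of five lines, with coordinates
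$X_j=X_0/t^j$. Blow up $r_j$ points on the $j$-th line, and contract the
chain. This gives a cyclic quotient singularity, and our plane is its tame
cover.
\end{rem}

\subsection{Construction of the automorphism}
\subsubsection{The series $F_j$}
Consider the homogeneous polynomials
$$P_j(A,B)=\sum_{s=0}^{r_j}\frac{A^sB^{r_j-s}}{s!}.$$
Since $r_j<p$, all their coefficients are defined and non-zero. The
polynomial $P_j(X,1)$ has constant term $1$ and differs from its derivative
by $X^{r_j}/r_j!$. Hence its roots are non-zero and simple.

We study the following system in five unknowns $F_j\in k[[u,v]]$:
\begin{equation}\label{system}
F_j=P_j(A_j,B_j),\qquad
A_j=u\prod_{i>j}F_i^{\,i-j},\qquad B_j=v\prod_{i<j}F_i^{\,j-i}.
\end{equation}
Changing the $F_i$ by elements of $\m^N$ changes each $P_j(A_j,B_j)$ by an
element of $\m^{N+1}$. So the system has a unique solution, obtained by
iteration. The same holds when $u,v$ are replaced by any two elements of
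$\m$. From now on $(F_j)$ denotes the solution of \eqref{system}. We put
$$t=\prod_jF_j,\qquad X_j=A_j/B_j,\qquad\text{so that}\qquad X_j=X_0t^{-j}.$$

\begin{lem}\label{initial}
(a) The series $F_j$ has the weight of $u^{r_ja_j}$. The elements $t$ and
$X_j$ are $\mu$-invariant.

(b) The series $F_j(u,0)$ and $F_j(0,v)$ are non-zero constant multiples of
$u^{r_ja_j}$ and $v^{r_jb_j}$ respectively.

(c) Let $j=\pm1$. Then $\ini_j(A_j)$ and $\ini_j(B_j)$ are non-zero constant
multiples of $u^{a_j}$ and $v^{b_j}$. The monomials occurring in $\ini_j(t)$
are exactly those with exponents
$$se_j-e_{j+1},\qquad 1\le s\le p,$$
and they have degree $1$.
\end{lem}

\begin{proof}
(a) The monomials $u^{a_i}$ and $v^{b_i}$ have the same weight, because
$e_i\in\Lambda$. Suppose that each $F_i$ has the weight of $u^{r_ia_i}$. By
\eqref{ab}, $A_j$ and $B_j$ then both have the weight of $u^{a_j}$. So the
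iteration preserves this condition, and the solution satisfies it. Finally,
$t$ has the weight of $u^\ell$, which is trivial.

(b) Setting $v=0$ gives $F_j=A_j^{r_j}/r_j!$. The first assertion follows from
\eqref{ab} by descending induction on $j$. The second is proved in the same
way.

(c) Let $i>j$ and $r_i\ne0$. Then $0<r_ia_i<a_j$ by \eqref{ab}. By (a), (b)
and Lemma \ref{gap}, $\ini_j(F_i)$ is a non-zero multiple of $u^{r_ia_i}$.
Likewise $\ini_j(F_i)$ is a non-zero multiple of $v^{r_ib_i}$ for $i<j$. If
$r_i=0$ then $F_i=1$, and these statements are trivial. This gives
$\ini_j(A_j)=c_1u^{a_j}$ and $\ini_j(B_j)=c_2v^{b_j}$ with $c_1c_2\neq0$. The
two have the same degree, so $\ini_j(F_j)=P_j(c_1u^{a_j},c_2v^{b_j})$. By
\eqref{diff}, the monomials of $\ini_j(t)$ therefore have exponents
$$(a_j-a_{j+1}+sa_j,\ b_{j+1}-b_j-sb_j)=(s+1)e_j-e_{j+1},
\qquad0\le s\le p-1 .$$
They all occur, since no coefficient of $P_j$ vanishes.
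\end{proof}

\subsubsection{The automorphism $\sigma$}
\begin{prop}\label{sigma}
There are $\alpha,\beta\in\mathcal U$ such that the automorphism defined by
$\sigma u=\alpha u$, $\sigma v=\beta v$ has order $p$ and satisfies
\begin{equation}\label{action}
\sigma t=\frac t{1+t},\qquad\sigma X_j=(1+t)^jX_j .
\end{equation}
\end{prop}

\begin{proof}
Put $\rho_j=P_j\bigl((1+t)^jA_j,B_j\bigr)/F_j$. The numerator is congruent to
$F_j$ modulo $tA_j$, and $F_j$ divides $t$. So $\rho_j\in1+\m$, and Lemma
\ref{initial} (a) gives $\rho_j\in\mathcal U$.

Given $\beta\in\mathcal U$, define $\gamma_j\in\mathcal U$ by induction on
$j$:
$$\gamma_j=\rho_j\Bigl(\beta\prod_{i<j}\gamma_i^{\,j-i}\Bigr)^{r_j}.$$
By \eqref{ab}, $\gamma_j$ is the product of $\beta^{r_jb_j}$ and an element of
$\mathcal U$ that does not depend on $\beta$. Hence $\prod\gamma_j$ is the
product of $\beta^\ell$ and such an element. Raising to the $\ell$-th power is
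a bijection of $\mathcal U$. So there is a unique $\beta$ for which
$$\prod_j\gamma_j=(1+t)^{-1}.$$
Take this $\beta$, and put $\alpha=\beta\prod_j\gamma_j^{-j}$.

Let $A_j',B_j'$ be the products in \eqref{system} formed with $\alpha u$,
$\beta v$ and $\gamma_iF_i$ in place of $u$, $v$ and $F_i$. Then
$$\frac{B_j'}{B_j}=\beta\prod_{i<j}\gamma_i^{\,j-i},\qquad
\frac{A_j'/B_j'}{A_j/B_j}=\frac\alpha\beta\prod_i\gamma_i^{\,i-j}=(1+t)^j .$$
Since $P_j$ is homogeneous,
$$P_j(A_j',B_j')=(B_j'/B_j)^{r_j}\rho_jF_j=\gamma_jF_j .$$
Thus $(\gamma_jF_j)$ solves the system with $\alpha u,\beta v$ in place of
$u,v$. So does $(\sigma F_j)$. Uniqueness gives $\sigma F_j=\gamma_jF_j$, and
\eqref{action} follows.

In particular $\sigma\ne\id$. Moreover $\sigma^p$ fixes $t$ and $X_0$, hence
every $X_j$. Write $\sigma^pv=\beta'v$ and $\sigma^pF_j=\gamma_j'F_j$, with
$\beta',\gamma_j'\in\mathcal U$. From $F_j=B_j^{r_j}P_j(X_j,1)$ we get
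$$\gamma_j'=\Bigl(\beta'\prod_{i<j}(\gamma_i')^{j-i}\Bigr)^{r_j},
\qquad\text{hence}\qquad\gamma_j'=(\beta')^{r_jb_j}.$$
As $\sigma^pt=t$, we have $(\beta')^\ell=1$, so $\beta'=1$. Therefore
$\sigma^p$ fixes $v$ and all the $F_j$. It also fixes
$X_0=(u/v)\prod F_i^{\,i}$, so it fixes $u$.
\end{proof}

\begin{lem}\label{active}
The exponents $se_j-e_{j+1}$, for $j=\pm1$ and $1\le s\le p$, are active for
$\sigma$. Their classes span all the lines of $\F_p^2$.
\end{lem}

\begin{proof}
Fix $j=\pm1$. Every monomial of $\alpha-1$ or $\beta-1$ has positive integral
degree, so $\sigma-\id$ raises degrees by at least $1$. If $\ini_j(f)$ is a
multiple of a single monomial $u^{n_1}v^{n_2}$, it follows that
$$\frac{\sigma f}f=1+\sum_{\nu_j(m)=1}(n_1\alpha_m+n_2\beta_m)\chi^m
+(\text{an element of valuation}>1).$$
By Lemma \ref{initial} (c), this applies to $A_j$ and to $B_j$. Comparing with
$\sigma X_j/X_j=(1+t)^j$, we find
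$$\sum_{\nu_j(m)=1}(a_j\alpha_m-b_j\beta_m)\chi^m=j\,\ini_j(t).$$
Every exponent occurring in $\ini_j(t)$ is therefore active.

The index of $\Lambda$ is prime to $p$, so $e_j,e_{j+1}$ reduce to a basis of
$\F_p^2$. The vectors $se_j-e_{j+1}$ then span all the lines except
$\F_pe_j$. Finally $e_{-1}+e_1=(2+r_0)e_0$ by \eqref{HJ}, and $2+r_0$ is prime
to $p$. Hence the lines $\F_pe_1$ and $\F_pe_{-1}$ are distinct.
\end{proof}

\begin{lem}\label{isolated}
If $p$ is odd, the fixed ideal of $\sigma$ is $\m$-primary.
\end{lem}

\begin{proof}
The fixed ideal contains $t^2$, by \eqref{action}. Suppose that it is not
$\m$-primary. Then it is contained in a prime ideal $(q)$ of height one, and
$q$ divides some $F_j$. Choose the largest such $j$. We have $r_j\ne0$, so
$j\in\{\pm1,\pm2\}$, and $j\ne0$ in $k$.

By Lemma \ref{initial} (b), $q$ divides neither $u$ nor $v$. By the choice of
$j$, it does not divide $A_j$. It divides $P_j(A_j,B_j)$, so it does not
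divide $B_j$ either. Hence it divides no $F_i$ with $i\ne j$.

We now work in the local ring at $(q)$. There $X_j$ is a unit, and $t$ is a
unit times $P_j(X_j,1)$. The residue of $X_j$ is a root $c\in k$ of
$P_j(X,1)$, and this root is simple and non-zero. So $y=(X_j-c)/t$ is a unit.
By \eqref{action},
$$\sigma y=(1+t)\Bigl(y+X_j\frac{(1+t)^j-1}t\Bigr)\equiv y+jc\pmod q .$$
This is impossible, because $\sigma$ acts trivially on the residue field of
$(q)$.
\end{proof}

\subsection{Proof of Theorem \ref{plane} and of $N[1]$}
Take the automorphism $\sigma$ of Proposition \ref{sigma}. By Lemma
\ref{active} and Proposition \ref{obstruction}, the action of $G$ lifts only
to rings in which $p=0$. Every non-trivial subgroup of $G$ contains $\sigma$
or a non-trivial element of $\mu$. For odd $p$, the action is therefore free
outside the origin, by Lemma \ref{isolated}. This proves Theorem \ref{plane}.

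Now let $n\ge3$. Choose $\ell'>1$ prime to $p\ell$, and let $\mu'$ be the
group of $\ell'$-th roots of unity. Let $G$ act on $k[[u,v,x_3,\dots,x_n]]$
through $u$ and $v$. Let $\mu'$ fix $u,v$ and act by scalars on the $x_i$. The
group $G\times\mu'$ is cyclic. Given a lift of its action to $R$, choose
coordinates that are eigenvectors of $\mu'$. The fixed ideal of a generator of
$\mu'$ is then $(x_3,\dots,x_n)$, and this ideal is stable under $G$. The
quotient is a lift to $R$ of the action of $G$ on $k[[u,v]]$. Hence $p=0$ in
$R$.\qed

\subsection{An example with $p=3$}
Here $\ell=70$ and $\kappa=41$, and $G$ is cyclic of order $210$. Lemma
\ref{active} provides the active exponents
$$(1,29),\quad(3,17),\quad(5,5),\quad(17,3),\quad(29,1).$$
For any lift of the action, the eigenvalues $z_1,z_2$ of the lift of $\sigma$
are cube roots of $1$. The first four exponents force
$$\Phi_3(z_1z_2^2)=\Phi_3(z_2^2)=\Phi_3(z_1^2z_2^2)=\Phi_3(z_1^2)=0 .$$
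The sum of these four expressions is $3+\Phi_3(z_1)\Phi_3(z_2)$, and
$\Phi_3(z_1)=\Phi_3(z_1^2)=0$. So $3=0$.

\section{Automorphisms of order $p$}

In this part, $R$ is a complete discrete valuation ring of characteristic
zero, with residue field $k$ and uniformizer $\pi$. After a finite extension
we may assume that it contains the $p$-th roots of unity.

\subsection{From a family of automorphisms to a single one}
Let $\tau$ be an automorphism of order $p$ of $k[[s,v_1,\dots,v_d]]$ which
fixes $s$. We define an automorphism $\hat\tau$ of
$k[[w_1,\dots,w_p,v_1,\dots,v_d]]$ as follows. It permutes the $w_i$
cyclically, and it acts on the $v_i$ as $\tau$ does, with $s=w_1\cdots w_p$.
This product is invariant, so $\hat\tau$ has order $p$.

\begin{lem}\label{family}
Suppose that $\hat\tau$ lifts to $R$. Then there is an $R[[w]]$-automorphism
$\Sigma$ of $\OO=R[[w,v_1,\dots,v_d]]$ with $\Sigma^p=\id$ whose reduction is
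obtained from $\tau$ by setting $s=w^p$.
\end{lem}

\begin{proof}
Lift $w_1$ arbitrarily, and lift the other $w_i$ by taking its conjugates.
Together with lifts of the $v_i$, they form a system of coordinates. The ideal
generated by the differences $w_i-w_1$ is stable, and we pass to the quotient.
\end{proof}

\subsection{Fixed divisors in a family}
Let $\Sigma\ne\id$ be an $R[[w]]$-automorphism of $\OO$ with $\Sigma^p=\id$.
Put $f_i=\Sigma v_i-v_i$ and $\partial_i=\partial/\partial v_i$. The ring $\OO$
is factorial. The next lemma is a version for families of the study of
multipliers at fixed points, carried out for the disc in \cite{GM2}.

\begin{lem}\label{divisor}
Let $g$ be a prime element of $\OO$ which divides every $f_i$, with
$\bar g\ne0$.

(a) There is a primitive $p$-th root of unity $\zeta$ such that
$$\sum_i(f_i/g)\,\partial_ig\equiv\zeta-1\pmod g .$$

(b) The ideal $(\bar g,\partial_1\bar g,\dots,\partial_d\bar g)$ of
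$k[[w,v_1,\dots,v_d]]$ is not $\m$-primary.
\end{lem}

\begin{proof}
(a) Put $\varepsilon=1+\sum(f_i/g)\partial_ig$. Taylor's formula gives
$\Sigma g\equiv\varepsilon g\bmod g^2$, and $\Sigma$ acts trivially on
$\OO/(g)$. Let $g^e$ be the largest power of $g$ dividing all the $f_i$.
Choose $i$ such that $g^{e+1}$ does not divide $f_i$. On
$g^e\OO/g^{e+1}\OO$, the automorphism $\Sigma$ is multiplication by
$\varepsilon^e$. We have
$$f_i+\Sigma f_i+\dots+\Sigma^{p-1}f_i=\Sigma^pv_i-v_i=0 .$$
Hence $\Phi_p(\varepsilon^e)=0$ in $\OO/(g)$, which is a domain of
characteristic zero. If $e\ge2$, then $\varepsilon\equiv1\bmod g$, which is
impossible. So $e=1$, and $\varepsilon$ is a root of $\Phi_p$ modulo $g$.

(b) Suppose that the ideal is $\m$-primary. Then
$g,\partial_1g,\dots,\partial_dg,\pi$ is a system of parameters of the regular
ring $\OO$, hence a regular sequence. So
$\OO/(g,\partial_1g,\dots,\partial_dg)$ is a non-zero flat $R$-algebra. By
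(a), it is killed by $\zeta-1$, a contradiction.
\end{proof}

\subsection{Proof of $N[2]$}
\subsubsection{The case of odd $p$}
We take $d=1$. Put $Q=v^{p-1}-s$ and $H=v^pQ$. For an unknown $\eta$,
\begin{align*}
H(v+v^2\eta)-H(v)&=v^{2p-1}\bigl((1+v\eta)^{2p-1}-1\bigr)-sv^{2p}\eta^p\\
&=-v^{2p}\eta\,\bigl(1+E(\eta)\bigr),
\end{align*}
where $E$ is a polynomial with coefficients in the ideal $(s,v)$. The equation
$H(v+v^2\eta)=H/(1+H)$ is thus equivalent to
$$\eta\,\bigl(1+E(\eta)\bigr)=\frac{Q^2}{1+H}.$$
It has a unique solution $\eta\in k[[s,v]]$, which is $Q^2$ times a unit.

Define $\tau$ by $\tau s=s$ and $\tau v=v+v^2\eta$. Then $\tau(1/H)=1/H+1$, so
$\tau^p$ fixes $H$. Write $\tau^pv=v+v^2\eta'$. The computation above gives
$\eta'(1+E(\eta'))=0$, so $\eta'=0$. Hence $\tau$ has order $p$.

Suppose that $\hat\tau$ lifts to $R$. Take $\Sigma$ as in Lemma \ref{family},
and put $f=\Sigma v-v$. Now $Q=v^{p-1}-w^p$, which is irreducible in
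$k[[w,v]]$ because its two exponents are coprime. Up to a unit,
$$\bar f=P^2,\qquad\text{where }P=vQ=v^p-w^pv .$$
Choose a prime factor $g$ of $f$ such that $Q$ divides $\bar g$. By Lemma
\ref{divisor} (a),
$$\partial_vf\equiv(f/g)\,\partial_vg\equiv\zeta-1\pmod g .$$
So $\bar g$ divides both $\bar f$ and $\partial_v\bar f$. Since $p$ is odd and
$\partial_vP=-w^p$ is prime to $P$, the greatest common divisor of $\bar f$
and $\partial_v\bar f$ is $P$. Up to a unit, $\bar g$ is therefore $Q$ or $P$.
The ideal $(\bar g,\partial_v\bar g)$ is accordingly $(Q,v^{p-2})$ or
$(P,w^p)$. Both are $\m$-primary, which contradicts Lemma \ref{divisor} (b).
Thus $\hat\tau$, which acts on $p+1$ variables, does not lift.

\subsubsection{The case $p=2$}
We take $d=2$. Consider the involution of $k[[h,u,v]]$ given by
$$\tau h=h,\qquad\tau u=\frac u{1+hu},\qquad\tau v=\frac v{1+hv}.$$
It has a fixed divisor, as do the actions studied in \cite[\S8]{LS2}. The
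elements $u\,\tau u$, $v\,\tau v$ and $1/u+1/v$ are invariant. So is
$$s=h+(u\,\tau u)(v\,\tau v)\Bigl(\frac1u+\frac1v\Bigr)
=h+\frac{uv(u+v)}{(1+hu)(1+hv)} .$$
Now $s,u,v$ is a system of coordinates, so $\tau$ is an involution of
$k[[s,u,v]]$ fixing $s$. Moreover $h$ is a unit times $s+uv(u+v)$.

Suppose that $\hat\tau$ lifts to $R$. Take $\Sigma$ as in Lemma \ref{family},
and put $f_1=\Sigma u-u$, $f_2=\Sigma v-v$ and $I=(f_1,f_2)$. Up to units,
$$\bar f_1=Du^2,\qquad\bar f_2=Dv^2,\qquad\text{where }D=w^2+uv(u+v).$$
The series $D$ is irreducible, because $uv(u+v)$ is not a square. Let
$\mathfrak p\subset\OO$ be the inverse image of $(D)$; it contains $I$.

The relation $\Sigma f_1=-f_1$ and Taylor's formula give
$$(2+\partial_uf_1)f_1+(\partial_vf_1)f_2\in I^2 .$$
Modulo $\mathfrak p$, the element $\partial_vf_1$ is a unit times $u^4$. So it
is invertible in $\OO_{\mathfrak p}$. By Nakayama's lemma,
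$I\OO_{\mathfrak p}=f_1\OO_{\mathfrak p}$. Let $g$ be a prime factor of $f_1$
lying in $\mathfrak p$. Then $g$ divides $f_2$ in $\OO_{\mathfrak p}$, hence
in $\OO$. Its reduction is a multiple of $D$ and divides $Du^2$ and $Dv^2$, so
it is a unit times $D$. But
$$(D,\partial_uD,\partial_vD)=(w^2,u^2,v^2)$$
is $\m$-primary, which contradicts Lemma \ref{divisor} (b). Thus $\hat\tau$,
which acts on four variables, does not lift.\qed

\section{Two lifting theorems}

\subsection{Lifting after adjoining one variable}

\begin{thm}\label{stable}
Let a finite cyclic group $G$ act on $k[[x_1,\dots,x_n]]$. The action on
$k[[x_1,\dots,x_n,y]]$ which fixes $y$ lifts to a discrete valuation ring
finite over $W(k)$.
\end{thm}

\begin{proof}
Write $G=\langle\sigma\rangle\times C$, where the order $q$ of $\sigma$ is a
power of $p$ and the order of $C$ is prime to $p$. We may assume that the
$x_i$ are eigenvectors of $C$. Let $\operatorname{val}$ be the valuation
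normalized by $\operatorname{val}(p)=1$. We first lift the trivial action on
$y$ to a translation with a large trace. We then use this trace in a Newton
iteration.

Choose $h$ with $p^h-1>2(q-1)$. Let $\mathcal F$ be the Lubin--Tate formal
group over $W(\F_{p^h})$ in which multiplication by $p$ is $pT+T^{p^h}$
\cite{LT}. Its non-zero torsion points have valuation at most $1/(p^h-1)$.
Choose a point $P$ of order $q$, defined over a discrete valuation ring $R$
finite over $W(k)$. Put
$$\tau y=\mathcal F(y,P),\qquad d=\prod_{i=1}^{q-1}[i](P).$$
Then $\tau$ is an automorphism of order $q$ of $R[[y]]$ with trivial
reduction, and $2\operatorname{val}(d)<1$. Each $y-\tau^iy$, for $0<i<q$, is a
unit times $[i](P)$. Therefore
$$\theta=\frac{d\,y^{q-1}}{\prod_{i=1}^{q-1}(y-\tau^iy)}$$
belongs to $R[[y]]$. Lagrange's interpolation formula gives
$\sum_{i=0}^{q-1}\tau^i\theta=d$.

Let $C$ act diagonally on $\OO=R[[x_1,\dots,x_n,y]]$, fixing $y$. Define
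$\Sigma y=\tau y$, and define $\Sigma x_i$ by taking the Teichm\"uller lifts of
the coefficients of $\sigma x_i$. Then $\Sigma$ commutes with $C$, and
$\Sigma^q\equiv\id\bmod p$.

Suppose more generally that $\Sigma$ is a lift of $\sigma$ which commutes with
$C$ and sends $y$ to $\tau y$. Suppose also that
$\Sigma^q\equiv\id\bmod\delta$, where $\delta\in R$ is non-zero and
$\operatorname{val}(\delta)>2\operatorname{val}(d)$. Let $D$ be the continuous
$R[[y]]$-derivation with $Dx_i=(\Sigma^qx_i-x_i)/\delta$. Then
$\Sigma^q\equiv\id+\delta D\bmod\delta^2$. Since $\Sigma$ commutes with
$\Sigma^q$, we have $\Sigma D\Sigma^{-1}\equiv D\bmod\delta$. Define an
automorphism $\gamma$ by
$$\gamma y=y,\qquad\gamma x_i=x_i-(\delta/d)\,\theta\,Dx_i .$$
It commutes with $C$ and is congruent to the identity modulo $\delta/d$. Put
$\delta'=(\delta/d)^2$. Modulo $\delta'$ we have
$$(\gamma\Sigma)^q=\gamma\,(\Sigma\gamma\Sigma^{-1})\cdots
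(\Sigma^{q-1}\gamma\Sigma^{1-q})\,\Sigma^q
\equiv\id-\frac\delta d\Bigl(\sum_i\tau^i\theta\Bigr)D+\delta D=\id .$$

We may therefore replace $(\Sigma,\delta)$ by $(\gamma\Sigma,\delta')$. This
doubles the positive number
$\operatorname{val}(\delta)-2\operatorname{val}(d)$. Repeating the step, we
obtain a convergent sequence of automorphisms. Its limit lifts $\sigma$,
commutes with $C$, and has trivial $q$-th power.
\end{proof}

\begin{rem}
Theorem \ref{stable} applies to all the examples of the Non-lifting theorem.
So a finite order automorphism of a smooth germ can fail to lift although its
product with the identity of a line lifts.
\end{rem}

\subsection{Involutions with an isolated fixed point}
The next result explains why the freeness assertion of Theorem \ref{plane} is
restricted to odd $p$. For an involution in two variables, it can be read off
from Artin's equations \cite{Ar}.

\begin{thm}
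Let $p=2$, and let $G=\langle\sigma\rangle\times C$, with $\sigma$ of order $2$
and $C$ cyclic of odd order. Suppose that $G$ acts on
$\OO=k[[x_1,\dots,x_n]]$ and that the fixed ideal $I$ of $\sigma$ is
$\m$-primary. Then the action lifts to $W(k)$.
\end{thm}

\begin{proof}
Choose the $x_i$ to be eigenvectors of $C$. Put $\Tr=\id+\sigma$,
$t_i=\Tr x_i$ and $y_i=x_i\,\sigma x_i$. The invariants $t_i$ generate $I$ and
form a regular sequence. Taylor's formula gives
\begin{equation}\label{trace}
\Tr f\equiv\sum_it_i\,\partial_if\pmod{I^2}.
\end{equation}
Apply this to $f=t_j$. Since $I/I^2$ is free over $\OO/I$ on the $t_i$, we get
$\partial_it_j\in I$. Thus $I$ is stable under all the $\partial_i$. Now $\OO$
is free over $\OO'=k[[x_1^2,\dots,x_n^2]]$ on the square-free monomials.
Differentiating shows that $I=J\OO$, where $J=I\cap\OO'$.

Choose minimal generators $f_j(x_1^2,\dots,x_n^2)$ of $J$ which are
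eigenvectors of $C$; there are $n$ of them. We have
$y_i\equiv x_i^2\bmod\m I$. So the $\sigma$-invariant series
$f_j(y_1,\dots,y_n)$ also generate $I$.

Every $\sigma$-invariant element of $I$ is a trace. Indeed, by \eqref{trace},
$\Tr$ induces the operator $\sum t_i\partial_i$ on the graded ring
$(\OO/I)[t_1,\dots,t_n]$ of the $I$-adic filtration. Identify the square-free
monomials with a basis of an exterior algebra. This operator is then the
differential of the Koszul complex of $t_1,\dots,t_n$ over
$(\OO'/J)[t_1,\dots,t_n]$. That complex is exact in positive degree in the
$t_i$. So for $e\ge1$, an invariant element of $I^e$ is congruent modulo
$I^{e+1}$ to the trace of an element of $I^{e-1}$. The claim follows by
successive approximation.

Write $f_j(y_1,\dots,y_n)=\Tr g_j$, where $g_j\in\m$ is an eigenvector of $C$
with the same character. The $f_j(y_1,\dots,y_n)$ and the $t_i$ give two bases
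of $I/\m I$. By \eqref{trace}, the matrix $(\partial_ig_j(0))$ is invertible.

Let $\sigma$ act on $k[[x_1,\dots,x_n,x_1',\dots,x_n']]$ by exchanging $x_i$
and $x_i'$. Let $C$ act on $x_i'$ as it does on $x_i$. The substitution
$x_i'\mapsto\sigma x_i$ is an equivariant surjection onto $\OO$, and it kills
$$H_j=g_j(x)+g_j(x')-f_j(x_1x_1',\dots,x_nx_n'),\qquad1\le j\le n .$$
The linear parts of the $H_j$ are independent, so the $H_j$ generate the
kernel. Replace the coefficients of $f_j$ and $g_j$ by their Teichm\"uller
lifts. The lifted series $H_j$ are still invariant under the exchange, and are
still eigenvectors of $C$. The quotient of $W(k)[[x,x']]$ by these series is a
power series ring in $n$ variables over $W(k)$, and it carries the required
action.
\end{proof}

\end{document}
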